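\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Energy proof of the non-delay limit]{An energy proof of the non-delay limit from the nonlinear damped wave equation to the nonlinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inui and Machihara proved that solutions of the energy subcritical damped wave equation $\tau\partial_t^2u-\Delta u+\partial_tu=\pm|u|^{p-1}u$ converge in the energy space to solutions of the nonlinear heat equation as $\tau\to0$. We give a short proof for all dimensions, all subcritical powers and both signs. Beyond the local theory for fixed $\tau$, which contains the energy identity, it uses only the Gagliardo--Nirenberg and Gronwall inequalities. The same method gives the uniform bound, the rate $\tau^{1/2}$ in $L^2$ and the global-in-time convergence. The last of these is extended to the $L^2$-critical power and to all defocusing subcritical powers.
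\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns the Cauchy problem
\begin{align}
\label{NLDW}\tag{NLDW$_\tau$}
\begin{cases}
\tau\partial_t^2u_\tau-\Delta u_\tau+\partial_tu_\tau=\mu|u_\tau|^{p-1}u_\tau, & t>0,\ x\in\R^d,\\
(u_\tau(0),\partial_tu_\tau(0))=(f_\tau,g_\tau)\in H^1(\R^d)\times L^2(\R^d).
\end{cases}
\end{align}
Throughout, $d\ge1$, $\mu=\pm1$, and $p>1$ is energy subcritical, that is, $(d-2)p<d+2$. The parameter $\tau>0$ is the relaxation time in Cattaneo's law of heat conduction. Setting $\tau=0$ restores Fourier's law and gives
\begin{align}
\label{NLH}\tag{NLH}
\begin{cases}
\partial_tv-\Delta v=\mu|v|^{p-1}v, & t>0,\ x\in\R^d,\\
v(0)=f\in H^1(\R^d).
\end{cases}
\end{align}
The passage from \eqref{NLDW} to \eqref{NLH} is known as the non-delay limit.

For linear equations we refer to Fattorini \cite{Fat85}. Nonlinear problems were studied, among others, by Hale and Raugel \cite{HaRa88}, Najman \cite{Naj93} and Matsuyama \cite{Mat96}. The closest work is that of Inui and Machihara \cite{InMa21}, who obtained convergence in the energy space in the whole subcritical range. Their proof is modelled on the non-relativistic limit of the Klein--Gordon equation \cite{MNO02,MaNa02,Nak02}. It splits the solution at the frequency $\tau^{-1/2}$ and combines Strichartz estimates of heat type and of wave type in $\tau$-dependent Besov spaces. It also needs nonlinear estimates in sums of such spaces, a comparison of the symbols of the propagators, and a Littlewood--Paley compactness argument. We know of no other proof in this generality.

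We show that these tools can be dispensed with. In \cite{MNO02}, conservation laws turn $L^2$-convergence into $H^1$-convergence. That route is set aside in \cite{InMa21} because the energy of \eqref{NLDW} is not conserved. However, the energy lost up to time $t$ is exactly
\begin{align}
\label{diss}
\int_0^t\|\partial_tu_\tau(s)\|_{L^2}^2\,ds .
\end{align}
This is the square of a Hilbert norm, and its coefficient does not depend on $\tau$. Our proofs consist in making use of this term.

\subsection{Main result}
Let $T_\tau^*$ be the maximal existence time of $u_\tau$ (see Proposition \ref{LWP}) and set $T^*:=\liminf_{\tau\to0}T_\tau^*$. Let $v\in C([0,T_{\max}):H^1)$ be the maximal solution of \eqref{NLH}. We use two hypotheses on the data, of which the second implies the first:
\begin{gather}
\label{B}\tag{B}
\limsup_{\tau\to0}\big(\|f_\tau\|_{H^1}+\tau^{\frac12}\|g_\tau\|_{L^2}\big)<\infty,\\
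\label{C}\tag{C}
(f_\tau,\tau^{\frac12}g_\tau)\to(f,0)\quad\text{in }H^1\times L^2\text{ as }\tau\to0 .
\end{gather}
The theorems are numbered as in \cite{InMa21}. The main one is Theorem \ref{thm3}.

\begin{theorem}[Uniform bound]
\label{thm1}
Assume \eqref{B}. Then $T^*>0$. For each $T<T^*$ there are $C_T,\tau_T>0$ such that
\[
\|u_\tau\|_{L^\infty(0,T:H^1)}+\tau^{\frac12}\|\partial_tu_\tau\|_{L^\infty(0,T:L^2)}\le C_T\qquad(0<\tau<\tau_T).
\]
\end{theorem}

\begin{theorem}[$L^2$-convergence with rate]
\label{thm2}
Assume \eqref{B} and let $T<\min\{T^*,T_{\max}\}$. Then, with a constant independent of $\tau\in(0,\tau_T)$,
\[
\|u_\tau-v\|_{L^\infty(0,T:L^2)}+\|\nabla(u_\tau-v)\|_{L^2(0,T:L^2)}\lesssim\|f_\tau-f\|_{L^2}+\tau^{\frac12}.
\]
\end{theorem}

\begin{theorem}[$H^1$-convergence]
\label{thm3}
Assume \eqref{C}. Then $T^*\ge T_{\max}$ and, for each $T<T_{\max}$,
\[
\|u_\tau-v\|_{L^\infty(0,T:H^1)}+\tau^{\frac12}\|\partial_tu_\tau\|_{L^\infty(0,T:L^2)}+\|\partial_t(u_\tau-v)\|_{L^2(0,T:L^2)}\to0
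\]
as $\tau\to0$.
\end{theorem}

If the limit decays, the convergence is uniform on the whole half-line.

\begin{theorem}[Global $H^1$-convergence]
\label{thm4}
Let $p\ge1+4/d$ or $\mu=-1$. Assume \eqref{C}, $T_{\max}=\infty$, and $\|v(t)\|_{H^1}\to0$ as $t\to\infty$. Then $u_\tau$ is global for small $\tau$, and
\[
\lim_{\tau\to0}\big(\|u_\tau-v\|_{L^\infty(0,\infty:H^1)}+\tau^{\frac12}\|\partial_tu_\tau\|_{L^\infty(0,\infty:L^2)}\big)=0 .
\]
\end{theorem}

\begin{theorem}[$\dot H^1$-decay order]
\label{thm5}
Under the assumptions of Theorem \ref{thm4}, $t^{1/2}\|u_\tau(t)\|_{\dot H^1}\to0$ as $t\to\infty$ for each small $\tau$. The decay is uniform in the following sense: for each $\eps>0$ there are $t_\eps,\tau_\eps>0$ such that $t^{1/2}\|u_\tau(t)\|_{\dot H^1}\le\eps$ for $t\ge t_\eps$ and $\tau<\tau_\eps$. Moreover,
\[
\lim_{\tau\to0}\big\|t^{\frac12}(u_\tau-v)\big\|_{L^\infty(0,\infty:\dot H^1)}=0 .
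\]
\end{theorem}

\begin{remark}
The last term on the left in each of Theorems \ref{thm2} and \ref{thm3} is not in \cite{InMa21}, and Theorems \ref{thm4} and \ref{thm5} are stated there for $p>1+4/d$. Theorem \ref{thm5} spells out the phrase ``uniformly in $\tau$'' of \cite{InMa21}, whose proof also takes $\tau$ small in terms of $\eps$. For general families of data this dependence cannot be removed; see Appendix \ref{app2}.
\end{remark}

\subsection{Plan of proofs}
The proof of Theorem \ref{thm3} occupies Section \ref{sec3} and has three steps.
\begin{enumerate}
\item While $u_\tau$ is bounded in $L^{p+1}$, the energy identity bounds the energy norm and the dissipation \eqref{diss}.
\item We test the difference of the equations with $w=u_\tau-v$. The term $\tau\partial_t^2u_\tau$ contributes $\tau\int(\partial_tu_\tau,\partial_tw)\,dt$, which is $O(\tau)$ by the first step. This gives the $L^2$-rate. By interpolation $w$ is small in $L^{p+1}$, so the bound assumed in the first step persists.
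\item We subtract the two energy identities. What remains is the square of the norm in Theorem \ref{thm3}, up to terms which vanish because $w\to0$ in $L^2$.
\end{enumerate}
Theorems \ref{thm4} and \ref{thm5} follow from one Lyapunov functional in Section \ref{sec4}.

Section \ref{sec5} is not used for Theorems \ref{thm3}--\ref{thm5}. It proves the part of Theorem \ref{thm1} which says that, for merely bounded data, the bound holds for \emph{every} $T<T^*$. The estimate given for this in \cite{InMa21} closes on short intervals, and we did not see how to iterate it up to $T^*$. The statement is an analogue of Quittner's a priori bound for \eqref{NLH} \cite{Qui99,Qui03}; see \cite{Qui24} for a survey.

Several of the devices below are classical. The dissipation is used to control $u$ in $L^2$ in \cite{CaLi84,IkWa20}. The second step is in the spirit of the modulated energy method for relaxation limits \cite{BNP04}. Deducing strong convergence from an energy identity goes back at least to \cite{MNO02,Bal04}. Section \ref{sec4} is a $\tau$-uniform form of the multiplier argument for small solutions (cf.\ \cite{NaOn93}). Section \ref{sec5} starts from Levine's concavity method \cite{Lev74} and follows the strategy of Cazenave--Lions \cite{CaLi84} and Quittner \cite{Qui99}, with a truncated multiplier in place of maximal regularity.

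\section{Preliminaries}

\subsection{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, and $(\cdot,\cdot)$ for its inner product and for the duality between $H^{-1}$ and $H^1$. Functions are real-valued. (For complex-valued solutions with the properties in Proposition \ref{LWP}, the proofs are the same with the real part of the inner product.) We abbreviate $u=u_\tau$, $\dot u=\partial_tu$ and $\cN(z)=\mu|z|^{p-1}z$, and we set
\begin{gather*}
X(t):=\|u(t)\|_{L^{p+1}}^{p+1},\qquad D(t):=\int_0^t\|\dot u(s)\|^2\,ds,\\
E(t):=\frac\tau2\|\dot u(t)\|^2+\frac12\|\nabla u(t)\|^2-\frac{\mu}{p+1}X(t).
\end{gather*}
Constants, including those implied by $\lesssim$, never depend on $\tau$. Under \eqref{B} we take $\tau\le1$ so small that $\|f_\tau\|_{H^1}+\tau^{1/2}\|g_\tau\|\le M$ with a fixed $M$. Then $E(0)\le E_+$ for some $E_+=E_+(M)>0$.

Subcriticality enters through the Gagliardo--Nirenberg inequality
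\begin{align}
\label{GN}
\|\varphi\|_{L^{p+1}}\lesssim\|\varphi\|^{1-\theta}\|\nabla\varphi\|^{\theta},\qquad\theta:=\frac{d(p-1)}{2(p+1)}\in(0,1).
\end{align}
By H\"older's inequality, $\cN:L^{p+1}\to L^{(p+1)/p}\subset H^{-1}$ is Lipschitz on bounded sets. Hence, if $\varphi,\psi\in H^1$ have $L^{p+1}$-norms at most $R$, then \eqref{GN} and Young's inequality give
\begin{align}
\label{mono}
|(\cN(\varphi)-\cN(\psi),\varphi-\psi)|\le\frac12\|\nabla(\varphi-\psi)\|^2+C_R\|\varphi-\psi\|^2 .
\end{align}

\subsection{Local theory}
We take the standard Cauchy theory for fixed $\tau$ as known, as is done in \cite{InMa21}. The following is \cite[Proposition 1.1]{IkWa20} with the constant damping $\tau^{-1/2}$, applied to $u(\tau^{1/2}t,x)$.

\begin{proposition}
\label{LWP}
For each $\tau>0$, \eqref{NLDW} has a unique maximal solution $u\in C([0,T_\tau^*):H^1)\cap C^1([0,T_\tau^*):L^2)$. It satisfies
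\begin{align}
\label{energy}
E(t)+D(t)=E(0).
\end{align}
If $T_\tau^*<\infty$, then $\|u(t)\|_{H^1}+\|\dot u(t)\|$ is unbounded on $[0,T_\tau^*)$.
\end{proposition}

For $d\ge3$ and $p>d/(d-2)$, the proof of this proposition uses the classical Strichartz estimates. It says nothing about the dependence on $\tau$, and it is the only result on evolution equations that we quote.

By the Cauchy--Schwarz inequality,
\begin{align}
\label{holder}
\|u(t)-u(s)\|^2\le(t-s)D(t)\qquad(0\le s\le t).
\end{align}
Let $I\subset[0,T_\tau^*)$ be a compact interval and $b\in L^\infty(I:H^1)\cap H^1(I:L^2)$. Then $(\dot u,b)$ is absolutely continuous on $I$, and
\begin{align}
\label{test}
\tau\frac{d}{dt}(\dot u,b)+(\dot u,b)+(\nabla u,\nabla b)=\tau(\dot u,\dot b)+(\cN(u),b).
\end{align}
Indeed, the equation gives $\dot u\in C(I:L^2)\cap C^1(I:H^{-1})$. The product rule for $(\dot u,b)$ holds when $\dot u$ is mollified in $x$, and its integrated form passes to the limit.

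The solution $v$ satisfies $\dot v\in L^2(0,T:L^2)$ for $T<T_{\max}$, as well as \eqref{energy} and \eqref{test} with $\tau=0$ and $u=v$. This is classical, and a proof is included in Appendix \ref{app1}.

\section{Convergence on finite time intervals}
\label{sec3}

In this section we assume \eqref{B}. Given $R,T\in(0,\infty)$, we consider the times $S$ such that
\begin{align}
\label{boot}
0\le S\le T,\qquad S<T_\tau^*,\qquad\sup_{0\le t\le S}\|u(t)\|_{L^{p+1}}\le R .
\end{align}

\subsection{Local existence and uniform bound}

\begin{lemma}
\label{lemA}
If \eqref{boot} holds, then
\begin{align}
\label{bound}
\sup_{0\le t\le S}\big(\|u(t)\|_{H^1}^2+\tau\|\dot u(t)\|^2\big)+D(S)\le C(M,R,T).
\end{align}
Suppose moreover that $\|f_\tau\|_{L^{p+1}}<R$, and that $\|u(S)\|_{L^{p+1}}<R$ for every $S$ satisfying \eqref{boot}. Then \eqref{boot} holds with $S=T$.
\end{lemma}

\begin{proof}
By \eqref{energy}, we have $\tau\|\dot u\|^2+\|\nabla u\|^2+2D\le2E_++R^{p+1}$ on $[0,S]$. Then \eqref{holder} with $s=0$ bounds $\|u\|$, which proves \eqref{bound}. Under the additional assumption, the continuous function $\|u(t)\|_{L^{p+1}}$ cannot reach $R$ on $[0,T]\cap[0,T_\tau^*)$. So \eqref{bound} and the blow-up criterion give $T_\tau^*>T$.
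\end{proof}

This already shows that $T^*>0$. Take $R=R(M)\ge1+\|f_\tau\|_{L^{p+1}}$ and $T\le1$. Under \eqref{boot}, the estimates \eqref{GN}, \eqref{holder} and \eqref{bound} give
\[
\|u(S)-f_\tau\|_{L^{p+1}}\le C(M)T^{\frac{1-\theta}2}.
\]
The right side is less than $1$ for some $T=T(M)>0$, and then $T_\tau^*>T$ by Lemma \ref{lemA}.

\subsection{Proof of $L^2$-convergence}
We set $w:=u-v$.

\begin{lemma}
\label{lemB}
Let $T<T_{\max}$. If \eqref{boot} holds, then
\[
\sup_{0\le t\le S}\|w(t)\|^2+\int_0^S\|\nabla w\|^2\,dt\le C(M,R,T,v)\big(\|f_\tau-f\|^2+\tau\big).
\]
\end{lemma}

\begin{proof}
Take $b=w$ in \eqref{test}, both for $u$ and for $v$, and subtract:
\[
\frac{d}{dt}\Big\{\frac12\|w\|^2+\tau(\dot u,w)\Big\}+\|\nabla w\|^2=\tau(\dot u,\dot w)+(\cN(u)-\cN(v),w).
\]
By \eqref{bound} and $\dot v\in L^2(0,T:L^2)$, we have
\[
\tau\int_0^S|(\dot u,\dot w)|\,dt\le C\tau,\qquad
\tau|(\dot u,w)|\le\frac14\|w\|^2+\tau^2\|\dot u\|^2\le\frac14\|w\|^2+C\tau .
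\]
Integrating in time and using \eqref{mono}, we get
\[
\frac14\|w(t)\|^2+\frac12\int_0^t\|\nabla w\|^2\,ds\le\|f_\tau-f\|^2+C\tau+C\int_0^t\|w\|^2\,ds
\]
for $t\le S$. Gronwall's inequality concludes the proof.
\end{proof}

Theorem \ref{thm2} is Lemma \ref{lemB} with $S=T$, where $R$ is supplied by Theorem \ref{thm1}.

\subsection{Energy method for $H^1$-convergence}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $T<T_{\max}$ and set $R:=1+\max_{[0,T]}\|v\|_{L^{p+1}}$. By \eqref{C}, $\|f_\tau\|_{L^{p+1}}<R$ for small $\tau$. Under \eqref{boot}, Lemmas \ref{lemA} and \ref{lemB} and \eqref{GN} give
\begin{align}
\label{small}
\sup_{0\le t\le S}\|w(t)\|_{L^{p+1}}\le C\big(\|f_\tau-f\|^2+\tau\big)^{\frac{1-\theta}2},
\end{align}
with $C$ independent of $S$. For small $\tau$ the right side is less than $1$, so $\|u(S)\|_{L^{p+1}}<R$. By Lemma \ref{lemA}, \eqref{boot} holds with $S=T$. This proves $T^*\ge T_{\max}$. It also shows that $w\to0$ in $L^\infty(0,T:L^2\cap L^{p+1})$, while $\nabla w$ and $\dot w$ stay bounded in $L^\infty(0,T:L^2)$ and $L^2(0,T:L^2)$, respectively.

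Now subtract the energy identity of $v$ from that of $u$. The initial energies converge by \eqref{C}, and the potential energies converge uniformly in $t$ by \eqref{small}. Substituting $u=v+w$ in the quadratic terms, we obtain, uniformly on $[0,T]$,
\begin{align}
\label{rel}
\frac\tau2\|\dot u(t)\|^2+\frac12\|\nabla w(t)\|^2+\int_0^t\|\dot w\|^2\,ds=o(1)-\ell(t),
\end{align}
where
\[
\ell(t):=(\nabla w(t),\nabla v(t))+2\int_0^t(\dot w,\dot v)\,ds .
\]
Given $\eps>0$, choose $\psi_1\in C([0,T]:H^2)$ and $\psi_2\in C^1([0,T]:L^2)$ with
\[
\|v-\psi_1\|_{L^\infty(0,T:H^1)}+\|\dot v-\psi_2\|_{L^2(0,T:L^2)}\le\eps .
\]
Replacing $\nabla v$ and $\dot v$ in $\ell$ by $\nabla\psi_1$ and $\psi_2$ costs at most $C\eps$. We then integrate by parts, in $x$ in the first term and in $t$ in the second. This gives
\[
\sup_{0\le t\le T}|\ell(t)|\le C\eps+C(\psi_1,\psi_2)\|w\|_{L^\infty(0,T:L^2)}.
\]
Letting $\tau\to0$ and then $\eps\to0$, we see that $\ell\to0$ uniformly. The theorem follows from \eqref{rel}.
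\end{proof}

\section{Global $H^1$-convergence}
\label{sec4}

\begin{lemma}
\label{lemC}
Let $p\ge1+4/d$ or $\mu=-1$. There are $\delta,C>0$, depending only on $d$ and $p$, with the following property. Let $0<\tau\le1$ and $0<\eta\le\delta$, and suppose that $\|u(t_0)\|_{H^1}^2+\tau\|\dot u(t_0)\|^2\le\eta^2$ for some $t_0<T_\tau^*$. Then $u$ is global, and for $t\ge t_0$ we have $E(t)\ge0$ and
\begin{align}
\label{stab}
\|u(t)\|_{H^1}^2+\tau\|\dot u(t)\|^2+(t-t_0)\|\nabla u(t)\|^2\le C\eta^2 .
\end{align}
Moreover, $t\|\nabla u(t)\|^2\to0$ as $t\to\infty$. The same holds for $\tau=0$ and a global solution $u=v$ of \eqref{NLH}.
\end{lemma}

\begin{proof}
If $p\ge1+4/d$, then $\theta(p+1)\ge2$, and \eqref{GN} gives $X\lesssim\|u\|_{H^1}^{p-1}\|\nabla u\|^2$. So in both cases there is $\delta_0\in(0,1]$ such that $\mu X\le\frac12\|\nabla u\|^2$ whenever $\|u\|_{H^1}\le\delta_0$. We work on an interval $[t_0,t]$ on which $\|u\|_{H^1}\le\delta_0$. There
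\[
2E\ge\tau\|\dot u\|^2+\frac12\|\nabla u\|^2 .
\]
Since $\tau|(\dot u,u)|\le\frac13\|u\|^2+\frac34\tau\|\dot u\|^2$, it follows that
\[
L:=2E+\frac12\|u\|^2+\tau(\dot u,u)\ge\frac16\big(\|u\|_{H^1}^2+\tau\|\dot u\|^2\big).
\]
Also $L(t_0)\lesssim\eta^2$. By \eqref{energy} and \eqref{test} with $b=u$,
\[
L'+E=-\Big(2-\frac{3\tau}2\Big)\|\dot u\|^2-\frac12\|\nabla u\|^2+\frac{p}{p+1}\mu X\le0 .
\]
As $E$ is nonincreasing, we obtain
\[
L(t)+(t-t_0)E(t)\le L(t)+\int_{t_0}^tE\,ds\le L(t_0),
\]
which gives \eqref{stab}. If $\delta$ is small, \eqref{stab} prevents $\|u\|_{H^1}$ from reaching $\delta_0$. Hence $u$ is global and the estimates hold for all $t\ge t_0$. Finally, $E$ is integrable on $(t_0,\infty)$, so $tE(t)\le2\int_{t/2}^tE\,ds\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm4} and \ref{thm5}]
Let $0<\eta\le\delta$ and choose $t_0>0$ with $\|v(t_0)\|_{H^1}<\eta$. By Theorem \ref{thm3}, there is $\tau_\eta>0$ such that Lemma \ref{lemC} applies to $u_\tau$ at time $t_0$ for all $\tau<\tau_\eta$. Thus $u_\tau$ is global, $t\|\nabla u_\tau(t)\|^2\to0$, and
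\[
\sup_{t\ge2t_0}\big(\|u_\tau(t)\|_{H^1}^2+\tau\|\dot u_\tau(t)\|^2+t\|\nabla u_\tau(t)\|^2\big)\le2C\eta^2\qquad(\tau<\tau_\eta).
\]
This is the uniform decay in Theorem \ref{thm5}. The same bound holds for $v$. Applying Theorem \ref{thm3} on $[0,2t_0]$, we conclude that
\[
\limsup_{\tau\to0}\,\sup_{t\ge0}\big(\|w(t)\|_{H^1}^2+\tau\|\dot u_\tau(t)\|^2+t\|\nabla w(t)\|^2\big)\lesssim\eta^2 .
\]
Since $\eta$ is arbitrary, both theorems follow.
\end{proof}

\section{Uniform bound up to the time $T^*$}
\label{sec5}

It remains to finish the proof of Theorem \ref{thm1}. Fix $0<T<T_1<T^*$ and take $\tau$ so small that $T_\tau^*>T_1$. By Lemma \ref{lemA}, it suffices to bound $X$ on $[0,T]$. For $\mu=-1$ this is immediate from \eqref{energy}, so let $\mu=1$. In this section, constants depend only on $d,p,M,T,T_1$.

\subsection{Bound of the dissipation}

\begin{lemma}
\label{lemD}
We have $D(T)\lesssim1$, and hence $\|u(t)\|\lesssim1$ on $[0,T]$.
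\end{lemma}

\begin{proof}
On $[0,T_1]$ set $Q:=\tau\|\dot u\|^2+D$ and
\[
J(t):=1+\tau\|u(t)\|^2+\int_0^t\|u\|^2\,ds+(T_1-t)\|f_\tau\|^2 .
\]
Then $J'=2\tau(\dot u,u)+2\int_0^t(\dot u,u)\,ds$, so $(J')^2\le4JQ$. By \eqref{test} with $b=u$ and \eqref{energy},
\begin{align}
\label{Jpp}
J''=2\big(\tau\|\dot u\|^2-\|\nabla u\|^2+X\big)\ge(p+3)Q+(p-1)(D-D_0),
\end{align}
where $D_0:=2(p+1)E_+/(p-1)$.

We may assume that $D(T)>D_0$. Choose $t_0<T$ with $D(t_0)=D_0$; then $J(t_0)\lesssim1$ by \eqref{holder}. On $[t_0,T_1]$ we have $JJ''\ge\frac{p+3}4(J')^2$, which means that $J^{-\alpha}$ is concave for $\alpha=(p-1)/4$. Since $J(T_1)^{-\alpha}>0$, at $T_2:=(T+T_1)/2$ we get
\[
J(T_2)^{-\alpha}\ge\frac{T_1-T_2}{T_1}J(t_0)^{-\alpha},\qquad\text{so that}\qquad J(T_2)\lesssim1 .
\]
On the other hand, \eqref{Jpp} gives $J''\ge-C$ on $[0,T]$ and $J''\ge D(T)$ on $[T,T_2]$. Also $J(0)>0$ and $J'(0)\ge-2M^2$. By Taylor's formula, $J(T_2)\ge\frac12(T_2-T)^2D(T)-C$. This bounds $D(T)$, and \eqref{holder} bounds $\|u\|$.
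\end{proof}

\subsection{Bound of the potential energy}
Let $\Lambda>1+X(0)$, and suppose that $X$ first reaches the value $\Lambda$ at a time $S\le T$. The constants below do not depend on $\Lambda$ or $S$. By \eqref{energy},
\begin{align}
\label{kin}
\tau\|\dot u\|^2+\|\nabla u\|^2\le2E_++\frac2{p+1}X\lesssim\Lambda\qquad\text{on }[0,S].
\end{align}
We shall find a time just before $S$ at which $X$ is much smaller than $\Lambda$. For $h>0$, set
\[
\omega(h):=\sup_{0\le t\le S}\ \min\{X(s):\ 0\le s\le t,\ t-s\le h\}.
\]

\begin{lemma}
\label{lemE}
There is a constant $C_1\ge2$ such that $\omega(h)\le C_1(\omega(Kh)+K)$ for all $K\ge1$ and $h\ge(\tau\Lambda)^{1/2}$.
\end{lemma}

\begin{proof}
Set
\[
A:=h^{-\frac1{p-1}},\qquad m:=\sup_{0\le t\le S}\int_{|u(t)|\le A}|u(t)|^{p+1}\,dx .
\]
We show that $\omega(h)\lesssim1+m$ and $m\lesssim\omega(Kh)+K$.

Let $\kappa:=\frac{p-1}{2(p+1)}$ and $b:=(|u|-\kappa A)_+\,u/|u|$. Then $b$ is a monotone, $1$-Lipschitz function of $u$. Hence it is admissible in \eqref{test}, and $(\dot u,\dot b)\ge0$ and $\|\nabla b\|\le\|\nabla u\|$. Moreover,
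\[
(\cN(u),b)\ge(1-\kappa)X-m,\qquad\|b\|\le\|u\|,\qquad\|b\|^2\le(\kappa A)^{1-p}X\lesssim hX .
\]
Since $1-\kappa-\frac2{p+1}=\kappa$, the identity \eqref{test} and the first inequality in \eqref{kin} give
\[
\kappa X-m-2E_+\le\tau\frac{d}{dt}(\dot u,b)+(\dot u,b)\le\tau\frac{d}{dt}(\dot u,b)+\frac\kappa2X+Ch\|\dot u\|^2 .
\]
By \eqref{kin} and Lemma \ref{lemD}, $\tau|(\dot u,b)|\lesssim(\tau\Lambda)^{1/2}\le h$. For $h\le t\le S$ we average over $[t-h,t]$ and use $D(T)\lesssim1$, obtaining $\min_{[t-h,t]}X\lesssim1+m$. For $t<h$ we use $X(0)\lesssim1$. Thus $\omega(h)\lesssim1+m$.

Next, for $|y|\le A$ and any $z$ we have
\[
|y|^{p+1}\le2^{p+1}|z|^{p+1}+4A^{p-1}|y-z|^2,
\]
because $|y|\le2|z|$ or $|y|\le2|y-z|$. Given $t\le S$, choose $s\in[0,t]$ with $t-s\le Kh$ and $X(s)\le\omega(Kh)$. Taking $y=u(t,x)$ and $z=u(s,x)$ and using \eqref{holder}, we get $m\le2^{p+1}\omega(Kh)+4KD(T)$.
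\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Set
\[
\beta:=\frac\theta{1-\theta},\qquad h:=\Lambda^{-\beta},\qquad K:=C_1^{2\beta},
\]
and assume that $\tau\le\Lambda^{-1-2\beta}$. Then Lemma \ref{lemE} applies at each $K^jh$, $j\ge0$, and gives
\[
\omega(K^jh)+2K\le C_1\big(\omega(K^{j+1}h)+2K\big).
\]
Let $n$ be the least integer with $K^nh\ge T+1$. Then $\omega(K^nh)\le X(0)$ and $K^n\lesssim h^{-1}$, so
\[
\omega(h)\lesssim C_1^n=K^{\frac n{2\beta}}\lesssim\Lambda^{\frac12}.
\]
Hence there is $s\in[0,S]$ with $S-s\le h$ and $X(s)\lesssim\Lambda^{1/2}$. By \eqref{GN}, \eqref{holder} and \eqref{kin},
\[
\|u(S)-u(s)\|_{L^{p+1}}\lesssim h^{\frac{1-\theta}2}\Lambda^{\frac\theta2}=1 .
\]
Therefore $\Lambda=X(S)\lesssim1+\Lambda^{1/2}$, which is false if $\Lambda$ is a sufficiently large constant. For this $\Lambda$ and all small $\tau$, we thus have $X<\Lambda$ on $[0,T]$.
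\end{proof}

\appendix
\section{Some lemmas}

\subsection{The energy identity for the heat equation}
\label{app1}

\begin{lemma}
Let $v\in C([0,T_{\max}):H^1)$ solve \eqref{NLH}, and let $T<T_{\max}$. Then $\dot v\in L^2(0,T:L^2)$, and \eqref{energy} holds with $\tau=0$ and $u=v$.
\end{lemma}

\begin{proof}
The equation gives $v\in C^1([0,T_{\max}):H^{-1})$. For small $h>0$ set $\delta_h(t):=v(t+h)-v(t)$. Test the equation for $\delta_h$ with $\delta_h$. By \eqref{mono} and Gronwall's inequality,
\begin{align}
\label{dq}
\|\delta_h\|_{L^2(0,T:H^1)}^2\lesssim\|\delta_h(0)\|^2\le\|\delta_h(0)\|_{H^{-1}}\|\delta_h(0)\|_{H^1}=o(h).
\end{align}
Write $F^h(t):=h^{-1}\int_t^{t+h}F\,ds$. Then $v^h\in C^1([0,T]:H^1)$ and $\partial_tv^h=\delta_h/h=\Delta v^h+\cN(v)^h$. Testing with $\partial_tv^h$ gives the energy identity for $v^h$ up to the error
\[
\frac1h\int_0^t\big(\cN(v)^h-\cN(v^h),\delta_h\big)\,ds .
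\]
Since $\cN:H^1\to H^{-1}$ is Lipschitz on bounded sets, both $\cN(v)^h-\cN(v)$ and $\cN(v^h)-\cN(v)$ are bounded in $L^2(0,T:H^{-1})$ by $C\sup_{s\le h}\|\delta_s\|_{L^2(0,T:H^1)}$. By \eqref{dq}, the error tends to $0$. Hence $\delta_h/h$ is bounded in $L^2(0,T:L^2)$, and $\dot v$ belongs to this space. As $T<T_{\max}$ is arbitrary, $\partial_tv^h=(\dot v)^h\to\dot v$ in $L^2(0,T:L^2)$. Also $v^h\to v$ in $C([0,T]:H^1)$, so the identity passes to the limit.
\end{proof}

\subsection{On the uniformity in Theorem \ref{thm5}}
\label{app2}

\begin{lemma}
Let $p\ge1+4/d$. There are data satisfying \eqref{C} with $f=0$ such that, for every small $\tau_1>0$,
\[
\limsup_{t\to\infty}\,\sup_{\tau<\tau_1}t^{\frac12}\|\nabla u_\tau(t)\|>0 .
\]
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(\R^d)$ with $\|\partial_1\psi\|=1$. Set $g_\tau:=0$ and $f_\tau(x):=\tau\lambda^{d/2}(\partial_1\psi)(\lambda x)$, where $\lambda=\lambda(\tau)\in(0,1]$ has infimum $0$ on every interval. For example, let $\lambda(k/n)=1/n$ for fractions in lowest terms and $\lambda=1$ elsewhere.

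For small $\tau$, Lemma \ref{lemC} shows that $u$ is global and $D\le E(0)\lesssim\tau^2\lambda^2$. By \eqref{holder}, $\|u(t)-f_\tau\|\le\tau/2=\|f_\tau\|/2$ at $t=c\lambda^{-2}$, where $c>0$ is a small constant. At this time,
\[
\frac{\tau^2}2\le(u(t),f_\tau)\le\tau\lambda^{-1}\|\psi\|\,\|\nabla u(t)\|,
\]
so $t^{1/2}\|\nabla u(t)\|\gtrsim\tau$. The times $c\lambda(\tau)^{-2}$ are unbounded for $\tau\in(\tau_1/2,\tau_1)$, which proves the lemma.
\end{proof}

\end{document}
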